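\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,cmll}
\usepackage{hyperref}

\theoremstyle{definition}
\swapnumbers
\newtheorem{body}{}[section]
\newtheorem{definition}[body]{Definition}
\newtheorem{lemma}[body]{Lemma}
\newtheorem{proposition}[body]{Proposition}
\newtheorem{theorem}[body]{Theorem}
\newtheorem{corollary}[body]{Corollary}

\newcommand{\vdashl}{\vdash_{\mathcal{L}}}
\newcommand{\val}[1]{[\![#1]\!]}

\title{A short proof of the nondefinability\\ of realizability disjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kocsis proved that Taranovsky's realizability disjunction has no quantifier-free definition in intuitionistic logic, and that a logic with a uniform witness for its quantifier must be classical. We prove the first statement by one calculation in a five-element Heyting algebra and its three-element subalgebra, and the second by a five-line derivation. Both proofs are finitary, and neither needs uniform interpolation, cut-elimination or a computer. We also determine which intermediate logics define the connective.
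\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{body}
We give an elementary proof of the main result of Kocsis~\cite{kocsis}, which concerns the second-order intuitionistic connective
\[ P \parr Q \;=\; \exists Y.\,(\neg Y \to P) \wedge (\neg\neg Y \to Q). \]
The result has two parts, and each rests on one observation.
\begin{enumerate}
\item No quantifier-free formula is equivalent to $P \parr Q$. The reason is that the value of $P \parr Q$ can change when we pass from a Heyting algebra to a subalgebra.
\item If a formula $t(P,Q)$ supplies a suitable $Y$ whenever $\neg P \to Q$ and $\neg Q \to P$ hold, then the logic is classical. To see this, take $Q$ to be first $P$ and then $\neg t(P,P)$.
\end{enumerate}
\end{body}

\begin{body}\textbf{Background.}
Nondefinability results for second-order connectives go back to Kreisel~\cite{kreisel} and Troelstra~\cite{troelstra}, who used topological models. Po\l acik~\cite{polacik} used a Kripke model for a further example. The connective $\parr$ was proposed by Taranovsky, while its second-order form and the question of its definability are due to Bauer (see \cite[Section~3]{kocsis}).

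The only earlier answer we know of is Kocsis's. He establishes the second statement above through five preparatory propositions and a final derivation, with 36 numbered lines in all. He then deduces the first statement from it. That deduction uses Pitts' uniform interpolation theorem~\cite{pitts}, an interpolant computed with the program of F\'er\'ee and van Gool~\cite{feree}, and the extraction of a witness by second-order cut-elimination.

Our proof of the first statement replaces all of this with the familiar fact that subalgebras preserve the values of terms. Our proof of the second keeps one idea from \cite[Proposition~3.24]{kocsis}, that of substituting a negated instance of $t$ into $t$, but needs none of the intermediate propositions. The broader theme, that extensional choices force classical logic, goes back to Diaconescu~\cite{diaconescu}.
\end{body}

\begin{body}\textbf{Outline.}
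The rest of Section~\ref{sec:intro} fixes notation and recalls two textbook facts, replacement and soundness. Section~\ref{sec:tara} contains the whole proof of the main result, Theorem~\ref{thm:main}, followed by its type-theoretic version. Section~\ref{sec:cons} is a supplement on intermediate logics, which also covers the connectives of Kreisel and Po\l acik.
\end{body}

\subsection{Second-order propositional logic}

\begin{body}
Formulae are built from variables and $\bot$ using $\wedge,\vee,\to$ and the propositional quantifiers $\forall,\exists$. The symbols $\neg,\top,\leftrightarrow$ are the usual abbreviations, and substitution avoids capture. We write $\vdash$ for derivability in the intuitionistic sequent calculus with cut, where quantifiers may be instantiated by arbitrary formulae.

As in \cite{kocsis}, a \textit{super-intuitionistic logic} $\mathcal{L}$ is any relation $\vdashl$ closed under the rules of this calculus. Such a relation contains $\vdash$. It is also closed under substitution: move the hypotheses to the right, generalize, and instantiate. We say that $\mathcal{L}$ \textit{defines} a formula $C$ if $\vdashl C \leftrightarrow \Psi$ for some quantifier-free $\Psi$. We call $\mathcal{L}$ \textit{classical} if $\neg\neg P \vdashl P$ for every formula $P$. Apart from the inconsistent logic, classical logic is the only such $\mathcal{L}$, since any classically invalid sequent yields a contradiction once its free variables are suitably replaced by $\top$ and $\bot$.
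\end{body}

\begin{body}\textbf{Replacement.}\label{replacement}
For every formula $F(X)$ we have $A \leftrightarrow B \vdash F(A) \leftrightarrow F(B)$. This follows by induction on $F$: the atomic cases are immediate, each connective respects equivalence, and so does each quantifier once its variable is chosen not to occur in $A$ or $B$. Since $A, B \vdash A \leftrightarrow B$, we get
\[ A,\ B,\ F(A) \vdash F(B). \]
\end{body}

\subsection{Semantic matters}

\begin{body}\textbf{Soundness.}\label{soundness}
Let $H$ be a finite Heyting algebra. An assignment of elements of $H$ to the variables gives each formula $A$ a value $\val{A} \in H$. The connectives denote the operations of $H$, while $\forall X$ and $\exists X$ denote the meet and the join over all values of $X$ in $H$.

If $\Gamma \vdash A$, then $\bigwedge\val{\Gamma} \le \val{A}$ under every assignment, by induction on the derivation. The structural and propositional rules, including cut, hold by the Heyting algebra laws. The rules $\forall L$ and $\exists R$ hold because the value of an instance is one of the terms of the meet or join. In $\forall R$ and $\exists L$, the values of the side formulae do not depend on the eigenvariable, so we may take the meet or join over it, using distributivity for the join.
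\end{body}

\begin{body}
One motive for the proof-theoretic approach of \cite{kocsis} is that topological arguments can depend on the metatheory. This difficulty does not arise here. Our algebras are given by finite tables, so $\val{A}$ is a primitive recursive function of the formula and the assignment. The proof of Theorem~\ref{thm:main} can therefore be carried out in Heyting arithmetic, which does not prove second-order cut-elimination.
\end{body}

\section{Realizability disjunction}\label{sec:tara}

\begin{definition}
The \textit{realizability disjunction} $P \parr Q$ is the formula $\exists Y.\,(\neg Y \to P) \wedge (\neg\neg Y \to Q)$, with $Y$ fresh.
\end{definition}

\begin{theorem}[Kocsis {\cite[Theorem~3.18 and 3.26]{kocsis}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] Intuitionistic logic does not define $P \parr Q$.
\item[(b)] Let $\mathcal{L}$ be a super-intuitionistic logic, and $t(P,Q)$ a formula such that
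\begin{align}
& \neg P \to Q,\ \neg Q \to P,\ \neg t(P,Q) \vdashl P, \tag{T1}\\
& \neg P \to Q,\ \neg Q \to P,\ \neg\neg t(P,Q) \vdashl Q. \tag{T2}
\end{align}
Then $\mathcal{L}$ is classical. Here $t$ may contain quantifiers and further free variables.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{body}\textbf{Part (a).}\label{proof:a}
Let $H_5$ be the four-element Boolean lattice $\{0,a,b,m\}$ with a new top element $1$ placed above $m = a \vee b$. This is a finite distributive lattice, hence a Heyting algebra. In it, $\neg a = b$, $\neg b = a$ and $\neg m = 0$. The chain $H_3 = \{0,m,1\}$ is a Heyting subalgebra: for $x,y$ in the chain, $x \to y$ equals $1$ if $x \le y$, and $y$ otherwise.

Assign $m$ to every variable. A quantifier-free formula then has the same value in $H_3$ as in $H_5$. In either algebra $H$, the value of $P \parr Q$ is
\[ \bigvee_{y \in H} \big((\neg y \to m) \wedge (\neg\neg y \to m)\big)
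 \;=\; \bigvee_{y \in H} \big((\neg y \vee \neg\neg y) \to m\big). \]
In $H_3$ we always have $\neg y \vee \neg\neg y = 1$, so the value is $m$. In $H_5$ we have $\neg a \vee \neg\neg a = m$, so the value is $1$. By soundness, $P \parr Q$ is not provably equivalent to any quantifier-free formula. \qed
\end{body}

\begin{body}\textbf{Part (b).}\label{proof:b}
Fix a formula $P$, and let $D$ be $\neg t(P,P)$. We apply (T1) and (T2) only under the assumption $\neg\neg P$, which implies their first hypothesis $\neg P \to Q$ for every $Q$. When $Q$ is $P$, their second hypothesis is the same as the first.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\textbf{No.} & \textbf{Claim} & \textbf{Justification} \\
1 & $\neg\neg P \vdashl \neg D \to P$ & (T2) with $Q := P$ \\
2 & $\neg\neg P,\ t(P,D) \vdashl D$ & (T2) with $Q := D$, and 1 \\
3 & $D,\ t(P,D) \vdash \neg P$ & replacement \\
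4 & $\neg\neg P \vdashl \neg t(P,D)$ & 2 and 3 \\
5 & $\neg\neg P \vdashl P$ & (T1) with $Q := D$, and 1, 4
\end{tabular}
\end{center}
Line 2 also uses $t(P,D) \vdash \neg\neg t(P,D)$. For line 3, replacement (\ref{replacement}) gives $D, P, t(P,D) \vdash t(P,P)$, and $t(P,P)$ contradicts $D$. Line 5 says that $\mathcal{L}$ is classical. \qed
\end{body}

\subsection{Results in type theory}

\begin{body}
Only line 3 depends on $t$ being a formula. In univalent type theory, propositional extensionality supplies that line for any map on propositions. We thus recover \cite[Proposition~3.30]{kocsis}, with a proof term short enough to display.
\end{body}

\begin{proposition}
Assume propositional extensionality. Let $t : \mathtt{Prop} \to \mathtt{Prop} \to \mathtt{Prop}$, and suppose that we have
\begin{align*}
h_1 &: \Pi(P\,Q : \mathtt{Prop}).\ (\neg P \to Q) \to (\neg Q \to P) \to \neg (t\,P\,Q) \to P,\\
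h_2 &: \Pi(P\,Q : \mathtt{Prop}).\ (\neg P \to Q) \to (\neg Q \to P) \to \neg\neg (t\,P\,Q) \to Q.
\end{align*}
Then $\Pi(P : \mathtt{Prop}).\ \neg\neg P \to P$ is inhabited.
\end{proposition}
\begin{proof}
Take $n : \neg\neg P$ and put $D = \neg(t\,P\,P)$. For any $Q$, write $e : \neg P \to Q$ for the map obtained from $n$ by $\bot$-elimination. Inhabitants of $D$ and $P$ give $D = P$, so transport provides $r : D \to P \to t\,P\,D \to t\,P\,P$. Define
\begin{align*}
u &= h_2\,P\,P\,e\,e &&:\ \neg D \to P,\\
v &= \lambda x.\ h_2\,P\,D\,e\,u\,(\lambda k.\,k\,x) &&:\ t\,P\,D \to D.
\end{align*}
Then $h_1\,P\,D\,e\,u\,\big(\lambda x.\ n\,(\lambda p.\ v\,x\,(r\,(v\,x)\,p\,x))\big)$ has type $P$.
\end{proof}

\section{Consequences}\label{sec:cons}

\begin{body}
The algebra $H_3$ also tells us which intermediate logics define $\parr$. An \textit{intermediate logic} is specified by a set of quantifier-free axioms: $\Gamma \vdashl A$ means that $\Lambda, \Gamma \vdash A$ for some finite list $\Lambda$ of universal closures of axioms. We begin with the well-known fact that, under the assumption $\neg\neg P$, the formulae $\bot,P,\top$ obey the tables of $H_3$.
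\end{body}

\begin{lemma}\label{lem:three}
Let $A$ be quantifier-free, with $\val{A} \le m$ under some assignment in $H_3$. Obtain $A'$ by substituting $\bot,P,\top$ for the variables of value $0,m,1$ respectively. Then $\neg\neg P, A' \vdash P$.
\end{lemma}
\begin{proof}
Read $0,m,1$ as $\bot,P,\top$ in the tables of $H_3$ for $\wedge,\vee,\to$. Every entry becomes a provable equivalence except $m \to 0 = 0$, which follows from $\neg\neg P$. By induction, $\neg\neg P$ proves that $B'$ is equivalent to the formula corresponding to $\val{B}$, for every quantifier-free $B$. For $A$, that formula is $\bot$ or $P$.
\end{proof}

\begin{proposition}\label{prop:test}
Let $C(P)$ have $P$ as its only free variable, and suppose that $\val{C} \le m$ in $H_3$ when $P$ has value $m$. If an intermediate logic $\mathcal{L}$ defines $C$, then $\neg\neg P, C(P) \vdashl P$.
\end{proposition}
\begin{proof}
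Suppose $\Lambda \vdash C \leftrightarrow \Psi$ with $\Psi$ quantifier-free. After a substitution, we may assume that $\Psi$ contains no variable other than $P$. If all members of $\Lambda$ have value $1$ in $H_3$, then soundness gives $\val{\Psi} \le m$ when $P$ has value $m$. Lemma~\ref{lem:three} yields $\neg\neg P, \Psi \vdash P$, and the claim follows. Otherwise some axiom $A$ has value at most $m$ under some assignment. Since $\vdashl A'$, Lemma~\ref{lem:three} now yields $\neg\neg P \vdashl P$.
\end{proof}

\begin{corollary}\label{cor:class}
Let $\psi(Y)$ be a quantifier-free formula in the single variable $Y$, with $\neg Y \vee \neg\neg Y \vdash \psi(Y)$. In each row below, an intermediate logic defines the connective if and only if it proves $W$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
 & \textbf{Connective} & $W$ \\
Taranovsky & $P \parr Q$ & $\neg Y \vee \neg\neg Y$ \\
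Kreisel, Troelstra & $\exists Y.\,P \leftrightarrow \psi(Y)$ & $\psi(Y)$ \\
Po\l acik & $\exists Y.\,(P \to (Y \vee \neg Y)) \to P$ & $X \vee (X \to (Y \vee \neg Y))$
\end{tabular}
\end{center}
\end{corollary}
\begin{proof}
Let $C(P)$ be $P \parr P$ in the first row, and the connective itself in the others. In $H_3$, each $C$ sends $m$ to $m$, because $\neg y \vee \neg\neg y = \psi(y) = 1$ and $y \vee \neg y \ge m$ for all $y$. In each row we have $\vdash \neg\neg W$, since $W$ follows from an instance of excluded middle. We also have $\vdash C(W)$, with witness $Y$. This is immediate in the first two rows. In the third, $W \to (Y \vee \neg Y)$ implies $X \to (Y \vee \neg Y)$, and hence $W$. So if $\mathcal{L}$ defines the connective, substituting $W$ for $P$ in Proposition~\ref{prop:test} gives $\vdashl W$.

Conversely, suppose that $\mathcal{L}$ proves $W$, and thus all its instances. In the first row, $P \parr Q$ implies $P \vee Q$ by cases on $\neg Y \vee \neg\neg Y$, and the witnesses $\bot$ and $\top$ give the reverse implication. In the other two rows the connective is equivalent to $P$. This is immediate in the second, and follows by cases on $P \vee (P \to (Y \vee \neg Y))$ in the third.
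\end{proof}

\begin{body}
The necessity of $W$ in the last two rows, and the substitution of $W$ for $P$ that proves it, appear in \cite[Sections~4 and~5]{kocsis}, where the arguments rely on Pitts interpolants. We have not seen the first row stated elsewhere. Weak excluded middle plays a similar part in Kocsis's classification of the logics that have a non-trivial apartness relation between propositions~\cite{apartness}.
\end{body}

\section{Future work}

\begin{body}
Proposition~\ref{prop:test} does not extend to all super-intuitionistic logics. The sequents valid in $H_5$ form a logic that defines $P \parr P$ by $\neg\neg P$ without proving weak excluded middle. It would be interesting to find a counterpart of Corollary~\ref{cor:class} for logics whose axioms contain arbitrary quantifiers.
\end{body}

\end{document}
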